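# The complete one-loop amplitudes for top-pion and top-Higgs production with a charm quark at hadron colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the topcolor-assisted technicolor (TC2) model, the top-pions and the top-Higgs have large flavor-changing (FC) couplings and can be produced with a charm quark. The existing calculation of the FC loop effects in these processes keeps only the $tcg$ vertex. We derive all one-loop Yukawa and scalar contributions to $bg\to c\Pi_t^-$ and the complete leading-order amplitudes of $cg\to c\Pi_t^0(h_t^0)$, neglecting the electroweak gauge couplings. The formulas allow any number of scalars and any scalar potential, so they also cover the general two-Higgs-doublet model. For $c\Pi_t^-$, the Yukawa loops change the $p_T$ spectrum by between $-25\%$ and $+11\%$ in the usual TC2 parameter range. For $c\Pi_t^0$, with a top-pion below the $t\bar t$ threshold and $p_T\le30$ GeV, the spectrum exceeds the $tcg$ result by factors of at least 4, 11 and 43 for $\varepsilon=0.1$, $0.06$ and $0.03$. Both bounds hold for any parton distributions. At high energy the leading FC effect in the neutral channels comes entirely from box diagrams.

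## I. Introduction

The search for further scalars connected with electroweak symmetry breaking remains a main task of the LHC. The TC2 model [1] predicts three top-pions $\Pi_t^{\pm,0}$ and a top-Higgs $h_t^0$, all with large tree-level FC couplings to the right-handed charm quark [2]. LHC data strongly constrain the minimal model [3]. The same couplings, however, occur in the general two-Higgs-doublet model (G2HDM). There $cg\to bH^+$ [4] and $bg\to cH^-$ [5] have been proposed as discovery channels, and CMS has searched for the charged scalar [6].

Xu, Wang and Xiao [7] studied $c\Pi_t^-$ and $c\Pi_t^0(h_t^0)$ production. For the charged channel they used the tree diagrams and the one-loop $tcg$ vertex. For the neutral channels they used this vertex alone.

Several related results are known. The G2HDM study [5] treats the signal at tree level. QCD corrections exist for inclusive $c\bar b\to H^+$ [8] and for $bg\to bh$ [9], and Yukawa and electroweak corrections exist for the flavor-conserving process $bg\to tH^-$ [10]. Gluon exchange with a top loop [11] was applied to $\Pi_t^0$+jet production by Zhu et al. [12], without the FC loops. The closest calculation of the neutral box diagrams is that of Mrenna and Yuan [13], who evaluated the same topologies for $bg\to bH$ with the CP-even standard Higgs boson (see also [14]). To our knowledge, the complete one-loop amplitudes of the FC processes have not been given.

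In this paper we derive these amplitudes, including the interference between the FC loops and gluon exchange. They are simple enough to give analytic bounds on the hadronic cross sections. Section II contains the calculations and results, and Section III the conclusions.

## II. Calculations and results

We consider real neutral scalars $\phi_n$ and charged scalars $H_i^\pm$, in the mass basis, with

$$
\begin{aligned}
\mathcal L={}&-\Big[\phi_n\,\bar t_L(y_nt_R+\kappa_nc_R)+H_i^-\,\bar b_L(y_it_R+\kappa_ic_R)+{\rm h.c.}\Big]\\
&-\tfrac16\lambda_{nn'n''}\phi_n\phi_{n'}\phi_{n''}-\lambda_{nij}\phi_nH_i^+H_j^-+\text{quartic terms}.
\end{aligned}\tag{1}
$$

The indices $\alpha,\beta$ run over all scalars, whose masses are $\mu_\alpha$. We write $m=m_t$, and set $m_\alpha=m$ for a neutral scalar and $m_\alpha=0$ for a charged one.

The other quarks are massless, the CKM matrix is unity, and the produced scalar is treated as narrow. As in [7], loops of electroweak and heavy topcolor gauge bosons are omitted. The Goldstone bosons are included in (1) with $\kappa=0$, and the charged one has $|y|^2=2m^2/v_w^2$.

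In the TC2 model the couplings of $(h_t^0,\Pi_t^0,\Pi_t^\pm)$, labeled $(h,\Pi,+)$, are

$$
y_\alpha=(1,i,\sqrt2)\,g_t(1-\varepsilon),\qquad \kappa_\alpha=(1,i,\sqrt2)\,\kappa,\qquad \kappa=g_t\sqrt{2\varepsilon-\varepsilon^2},\tag{2}
$$

where $g_t^2=m^2(v_t^{-2}-v_w^{-2})$. For comparison we use the inputs of [7]: $m=174$ GeV, $v_w=246$ GeV, $v_t=60$ GeV and $200\le M_{\Pi_t},M_{h_t}\le400$ GeV. Then $g_t^2=7.91$. The aligned G2HDM with real couplings follows from $y_+\to\rho_{tt}$, $\kappa_+\to\rho_{tc}$.

The incoming quark, the gluon and the outgoing charm quark have momenta $p_1,k,p_3$. The spinors are $u_1,\bar u_3$, and the gluon polarization is $e$. We define

$$P=p_1+k,\quad q=p_3-k,\quad s=P^2,\quad u=q^2,\quad t=(p_1-p_3)^2 .$$

For a produced scalar of mass $M$, we have $s+t+u=M^2$ and $p_T^2=tu/s$. We use $R,L=(1\pm\gamma_5)/2$ and suppress the overall color matrix.

Each vertex carries $-i$ and each quark or scalar propagator carries $i$. A one-loop amplitude is therefore $g_s/16\pi^2$ times $\int_l=\int d^dl/(i\pi^{d/2})$ of the remaining factors. With Feynman parameters, a triangle gives $-\int d^2x\,N/\Delta$ and a box gives

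$$\langle N\rangle=\int d^3x\,N/\Delta^2,$$

where $\Delta\to\Delta-i0$. The moments $\langle1\rangle$, $-\langle x_i\rangle$ and $\langle x_ix_j\rangle$ are the standard four-point functions [15].

**The off-shell gluon vertex.** Let the incoming quark turn into a scalar of mass $\mu$ and a quark with propagator $S(l)=(\not l+m_f)/(l^2-m_f^2)$. Without the Yukawa vertices, the vertex and self-energy diagrams add to

$$W=\int_l\frac{S(l+P)}{l^2-\mu^2}\Big[\not e\,S(l+p_1)+\frac{\not P\not e}{s}\Big]u_1 .$$

We use the identity

$$(\not\ell+\not k+m_f)\not e(\not\ell+m_f)=(2e\cdot\ell+\not k\not e)(\not\ell+m_f)-\not e(\ell^2-m_f^2).\tag{3}$$

In the gauge $e\cdot p_1=0$ it gives

$$W=(2C_{00}+B_1)\not eu_1+m_f\,[C_0+B_0(s)/s]\not k\not eu_1 .$$

Let $A_z=(1-z)\mu^2+zm_f^2$ and $\Delta(z,x)=A_z-(1-z)xs$, and define

$$\{J,K\}(s;m_f,\mu)=\int_0^1dz\int_0^zdx\,\frac{\{x(1-z),\ z\}}{\Delta(z,x)} .\tag{4}$$

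Integration by parts in $x$ gives $2C_{00}+B_1=\iint\ln[\Delta(z,z)/\Delta(z,x)]=-sJ$. Also $C_0=-\iint1/\Delta$ and $B_0(s)-B_0(0)=s\iint(1-z)/\Delta$. Hence

$$W=-(J\not P+m_fK)\not k\not e\,u_1+m_fB_0(0)\frac{\not P\not e}{s}u_1 .\tag{5}$$

Both sides equal $m_fB_0(0)u_1$ for $e=k$, so (5) holds in every gauge.

The last term of (5) is a constant $\bar t_Lc_R$ mass mixing. The counterterm that keeps $c_R$ the massless eigenstate cancels it, together with the $t$–$c$ mixing on external legs. We drop it from now on. For the outgoing quark, reversing the Dirac chain gives

$$\overline W=-\bar u_3\not k\not e\,[J(u)\not q+m_fK(u)].\tag{6}$$

We abbreviate $J_\alpha(s)=J(s;m_\alpha,\mu_\alpha)$, and likewise $K_\alpha$. In the TC2 model they occur in the combinations

$$\mathcal J=J_h+J_\Pi+2J_+,\qquad \mathcal K=K_h-K_\Pi .$$

**Bounds on $J$ and $K$.** For $s>0$, put $\rho=z(1-z)s/A_z$ and $\psi=-1-\rho^{-1}\ln(1-\rho-i0)$. The $x$ integration gives

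$$sJ=\int_0^1z\psi\,dz,\qquad K=\int_0^1\frac{z^2(1+\psi)}{A_z}\,dz .$$

Here ${\rm Re}\,\psi\ge-1-\exp(-1)$ and $0\le{\rm Im}\,\psi\le\pi$.

Both functions increase up to the threshold $s=(m_f+\mu)^2$, so for an upper bound we may take $s$ at or above it. Then

$$\eta\equiv|1/\rho-1|=\frac{|z-z_1||z-z_2|}{z(1-z)},\qquad z_{1,2}\in[0,1].$$

The Jensen and Cauchy–Schwarz inequalities give

$${\rm Re}\,\psi\le\int_0^1\ln\Big(1+\frac a\eta\Big)da\le\ln\Big(1+\frac1{2\eta}\Big)\le\frac12\sum_{i=1,2}\ln\frac{(z-z_i)^2+z(1-z)/2}{(z-z_i)^2}.$$

We integrate each logarithm with weight $z$, treating its denominator exactly and its numerator by Jensen's inequality. The result is at most

$$z_i+\tfrac12-(1-z_i^2)\ln(1-z_i)-z_i^2\ln z_i+\tfrac12\ln\big[(z_i-\tfrac23)^2+\tfrac5{36}\big].$$

This elementary function has maximum $1.12$, near $z_i=0.86$. Thus, for all masses,

$$-0.7<{\rm Re}\,sJ<1.2,\qquad |sJ|<2 .\tag{7}$$

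For $\mu\ge m_f=m$, the same estimates give $-0.13<m^2{\rm Re}\,K<1.54$ and $0\le m^2{\rm Im}\,K\le\pi/3$. It follows that $|\mathcal K|<2/m^2$.

For $m_f=0$ and $\xi=\mu^2/s$, the integral is

$$sJ=\xi-\tfrac12+\xi(1-\xi)\ln\frac{\xi}{\xi-1-i0},\qquad |sJ|\le\frac\pi4 .\tag{8}$$

Below threshold $|sJ|\le1/2$. Above threshold, put $\zeta=2\xi-1$. Then $4\,{\rm Im}\,sJ=\pi(1-\zeta^2)$ and $4|{\rm Re}\,sJ|\le4|\zeta|(1-\zeta^2/3)$. The bound follows from $16(1-\zeta^2/3)^2\le\pi^2(2-\zeta^2)$.

For negative argument, $J$, $K$ and $|\mathcal K|$ lie between zero and their values at the origin. There $J\le1/(6\mu^2)$, and $K\le1/(2m^2)$ if $m_f=m$. For $\mu\ge m_f=m$ we also have

$$J(0)\le\frac1{24m^2},\qquad \frac4{3(3m^2+\mu^2)}\le K(0)\le\frac1{3m^2},\tag{9}$$

where the lower bound is Jensen's inequality. In the TC2 mass range this gives $m^2K(0)>0.16$ and $m^2|\mathcal K(0)|<0.173$.

### A. The $c\Pi_t^-$ production at hadron colliders

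Here $u_1$ is left-handed. The amplitude has two gauge-invariant structures:

$$\mathcal M=-g_s\hat\kappa\,\bar u_3\big[f_1E+f_2\not k\not e\big]u_1,\qquad E=\frac{2e\cdot p_1}{s}+\frac{2e\cdot p_3}{u}.\tag{10}$$

At tree level $f_1=1$, $f_2=1/s+1/u$ and $\hat\kappa=\kappa_+^*$.

At one loop we define $\hat\kappa$ as the on-shell $b\bar c\to\Pi_t^-$ coupling, so that $\Gamma(\Pi_t^+\to c\bar b)=3M|\hat\kappa|^2/16\pi$. It absorbs the coupling counterterm, the external wave-function factors and the mixing on the scalar leg. Three sets of diagrams remain.

1. *Corrections to $bg\to b^*$.* By (5), each loop adds $J(s)/16\pi^2$ times its squared Yukawa coupling to $f_2$.

2. *Corrections to $c^*g\to c$ and $t^*g\to c$.* The first adds $|\kappa_\alpha|^2J_\alpha(u)/16\pi^2$ to $f_2$. The second is the vertex considered in [7]. Its amplitude is $g_s/16\pi^2$ times
$$\kappa_\alpha^*y_+^*\,\overline W\,\frac{y_\alpha\not q+y_\alpha^*m}{u-m^2}\,u_1,$$
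in which only terms with an even number of Dirac matrices survive.

3. *Emission of $\Pi_t^-$ from the internal scalar line,* through $b\to tH_j^-$, $H_j^-\to\Pi_t^-\phi_n$ and $t\phi_n\to c$.

There are no other diagrams. A quark inside a loop that starts on the $b$ line is up-type and cannot emit $\Pi_t^-$. Closed quark loops attached to a single gluon vanish by color.

Set 3 consists of two triangles and one box. The box propagators carry the momenta $l$, $l+k$, $l-p_1$, $l-q$. With parameters $x_1,\dots,x_4$ in this order,

$$\Delta_T=(x_1+x_2)m^2+x_3\mu_j^2+x_4\mu_n^2-x_2x_3s-x_1x_4u-x_3x_4M^2 .\tag{11}$$

The numerator is $m(2e\cdot l+\not k\not e)$, and $e\cdot l\to x_3\,e\cdot p_1+x_4\,e\cdot p_3$.

Put $x_0=x_1+x_2$ and

$$A=x_0m^2+x_3\mu_j^2+x_4\mu_n^2-x_3x_4M^2,\quad \Delta_s=A-x_0x_3s,\quad\Delta_u=A-x_0x_4u .$$

At fixed $x_0$ we have $\int dx_2/\Delta_T^2=x_0/(\Delta_s\Delta_u)$. We subtract the on-shell triangle, which is already contained in $\hat\kappa$. Set 3 then adds the following to the bracket in (10):

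$$
\begin{aligned}
c_{nj}\int d^2x\Big[&\frac{x_0x_3}{A\Delta_s}(2e\cdot p_1+\not k\not e)+\frac{x_0x_4}{A\Delta_u}(2e\cdot p_3+\not k\not e)\\
&-\frac{x_0}{\Delta_s\Delta_u}(2x_3\,e\cdot p_1+2x_4\,e\cdot p_3+\not k\not e)\Big],
\qquad c_{nj}=\frac{m\lambda_{n+j}\kappa_n^*y_j^*}{16\pi^2\kappa_+^*}.
\end{aligned}
$$

The terms in $e\cdot p_1$ and $e\cdot p_3$ combine into a multiple of $E$, which checks the Ward identity.

With $d\omega=x_0^2\,d^2x/(A\Delta_s\Delta_u)$, the complete form factors are

$$
\boxed{\begin{aligned}
f_1&=1-su\sum_{n,j}c_{nj}\int d\omega\,x_3x_4,\\
f_2&=\frac1s+\frac1u+\frac{U}{16\pi^2}-\sum_{n,j}c_{nj}\int d\omega\,[A+x_3x_4(s+u)],
\end{aligned}}\tag{12}
$$

where

$$
\begin{aligned}
U={}&\sum_i\big[|y_i|^2J(s;m,\mu_i)+|\kappa_i|^2J(s;0,\mu_i)\big]+\sum_\alpha|\kappa_\alpha|^2J_\alpha(u)\\
&+\frac{y_+^*}{\kappa_+^*}\sum_\alpha\kappa_\alpha^*\,\frac{u\,y_\alpha J_\alpha(u)+m\,m_\alpha y_\alpha^*K_\alpha(u)}{u-m^2}.
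\end{aligned}\tag{13}
$$

They are ultraviolet finite. Exchanging $s\leftrightarrow u$ and conjugating the couplings gives the form factors of $cg\to bH^+$.

After the polarization sum, the squares of the two structures in (10) are $-4t^2/su$ and $-2su$, and their product is $-2t$. The spin and color average supplies $1/24$. Therefore

$$\frac{d\hat\sigma}{dt}=\frac{\alpha_s|\hat\kappa|^2}{48s^2}\,\frac{t^2|f_1|^2+|tf_1+suf_2|^2}{-su}.\tag{14}$$

**The hadronic spectrum.** We now bound the effect of $U$, which is the whole correction that does not involve the scalar potential.

The hadronic $d\sigma/dp_T$, integrated over rapidities, is an integral of $d\hat\sigma/dp_T$ over $s$ with a nonnegative luminosity. It is therefore enough to work at fixed $s$ and $p_T$. Two points then contribute with equal Jacobians, $(-t,-u)=(\tau_1,\tau_2)$ and $(\tau_2,\tau_1)$, where

$$\tau_1+\tau_2=D\equiv s-M^2,\qquad\tau_1\tau_2=sp_T^2 .$$

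By (14), the relative one-loop correction is

$$\delta=-\frac{2M^2}{16\pi^2w}\sum_{u=-\tau_1,-\tau_2}{\rm Re}\,U,$$

with the Born weight

$$w=\frac{M^4+\tau_1^2}{s\tau_2}+\frac{M^4+\tau_2^2}{s\tau_1}\ \ge\ \Big(\frac1{\tau_1}+\frac1{\tau_2}\Big)\frac{M^4+D^2/4}{s}\ \ge\ \frac{4M^2}{s}.\tag{15}$$

The couplings in the first sum of (13) add to $Y=2g_t^2+2m^2/v_w^2$. By (7) and (15), this sum contributes between $-1.2Y$ and $0.7Y$ to $16\pi^2\delta$.

For the couplings (2), the rest of $U$ at $u=-\tau$ is

$$g_t^2\,[(1-\theta)\mathcal J-\theta\mathcal K],\qquad\theta=\frac{(1-\varepsilon)^2m^2}{\tau+m^2}.$$

Jensen's inequality applied to (4) gives $0\le\mathcal J(-\tau)\le2/(\tau+\nu M^2)$ for any $0\le\nu\le2/[M^2\mathcal J(0)]$. We also have $|\theta\mathcal K|\le m^2|\mathcal K(0)|/\tau$.

The ratio of $\sum_i(\tau_i+\nu M^2)^{-1}$ to $\sum_i\tau_i^{-1}$ increases with $\tau_1\tau_2$, so it is largest at $\tau_1=\tau_2$. With $x=D/M^2$, Eq. (15) gives

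$$\frac{M^2}{w}\sum_i\frac1{\tau_i+\nu M^2}\le\frac{4x(1+x)}{(x+2\nu)(4+x^2)}\le\begin{cases}1.62,&\nu=0,\\0.45,&\nu=2.7.\end{cases}$$

Taking $\nu=0$ and $m^2|\mathcal K(0)|\le1/2$, we find for arbitrary scalar masses

$$-(1.2Y+8.1g_t^2)\le16\pi^2\delta\le0.7Y+1.62g_t^2 .\tag{16}$$

In the TC2 mass range, $M^2\mathcal J(0)\le\frac12+M^2/24m^2<0.73$. We can then use $\nu=2.7$ and $m^2|\mathcal K(0)|<0.173$, which replaces the coefficients $8.1$ and $1.62$ by $2.37$ and $0.57$. The results are

$$
\begin{aligned}
-25\%<\delta<11\%&\qquad\text{(TC2)},\\
-2.5\%<\delta<1\%&\qquad\text{(aligned G2HDM, }\rho_{tt}=0.6,\ \rho_{tc}=0.4).
\end{aligned}\tag{17}
$$

The second line uses (16) with the couplings of [5]. Both lines hold at every $p_T$, at any collider energy and for any parton distributions.

### B. The $c\Pi_t^0(h_t^0)$ productions at hadron colliders

Let $\phi$ be the produced neutral scalar, and write $y=y_\phi$. There is no tree diagram. The one-loop diagrams fall into four classes, according to where $\phi$ is attached:

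- $V$: to the open quark line outside the loop;
- $B$: to the open quark line inside the loop;
- $T$: to the internal scalar line;
- $G$: to a closed top loop, which exchanges a gluon with the charm quark.

Ref. [7] keeps only $V$. Classes $B$ and $V$ are of the same order in all couplings. Only $G$ acts on left-handed charm quarks, while all four classes interfere for right-handed ones.

Take $u_1$ right-handed, and use $p_1$ as the reference momentum of the gluon, as in the usual helicity method [16]. For one gluon helicity,

$$e\cdot p_1=0,\qquad\not e\,u_1=0 .\tag{18}$$

A single structure then survives:

$$\mathcal M=\frac{g_s}{16\pi^2}\,X\,F(s,u),\qquad X=(e\cdot p_3)\,\bar u_3\not ku_1,\qquad F=V+B+T+G .$$

**Class $V$.** The $s$-channel diagram vanishes by (5) and (18). The $u$-channel diagram is

$$\kappa_\phi\kappa_\alpha^*\,\overline W\,\frac{y_\alpha^*\not q+y_\alpha m}{u-m^2}\,u_1 .$$

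Since $\bar u_3\not k\not e\not q\,u_1=2X$, we obtain

$$V(u)=\frac{2\kappa_\phi}{m^2-u}\sum_\alpha\kappa_\alpha^*\big[m\,y_\alpha J_\alpha(u)+m_\alpha y_\alpha^*K_\alpha(u)\big].\tag{19}$$

**Class $B$.** The two triangles vanish. One contains $\not eu_1$ directly. The other reduces after integration to multiples of $\bar u_3\not e\not q\not q\,u_1$ and $\bar u_3\not e\not q\not p_1u_1$, both of which are zero.

The two boxes contain the vertex $yR+y^*L$. Let the scalar propagator be $(l^2-\mu_n^2)^{-1}$. Using (3), its reverse and (18), their numerators are $|\kappa_n|^2$ times

$$
\begin{aligned}
N_s&=2m\,(e\cdot l)\;\bar u_3\big[(y+y^*)\not l+y^*\not k\big]u_1,\\
N_u&=2m\,\bar u_3\big[(y+y^*)\,e\cdot(l+p_3)\not l+y^*(e\cdot l)\not k\big]u_1 .
\end{aligned}
$$

We assign $x_0$ to the scalar. The parameters $x_1,x_2,x_3$ belong to the top momenta $(l+p_1,l+P,l+p_3)$ in the first box and $(l+p_3,l+q,l+p_1)$ in the second. Both denominators then take the form

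$$\Delta_B(v)=x_0\mu_n^2+(1-x_0)m^2-x_0x_2v-x_1x_3t-x_2x_3M^2,\qquad v=s,u .$$

The $g^{\mu\nu}$ part of $l^\mu l^\nu$ drops out by (18). In the first box, $e\cdot l\to-x_3\,e\cdot p_3$ and $\not l\to-x_2\not k$. In the second, $e\cdot l\to-(x_1+x_2)\,e\cdot p_3$ and $\not l\to x_2\not k$. Hence

$$
\begin{aligned}
B=2m\sum_n|\kappa_n|^2\Big\{&\big\langle(y+y^*)x_2x_3-y^*x_3\big\rangle_s\\
&+\big\langle(y+y^*)x_2(x_0+x_3)-y^*(x_1+x_2)\big\rangle_u\Big\}.
\end{aligned}\tag{20}
$$

**Class $T$.** The triangles vanish for the same reason as in class $B$. The box has the denominator (11) with $(m,\mu_j,\mu_n)\to(m_\alpha,\mu_\alpha,\mu_\beta)$. Its numerator is $2(e\cdot l)\,\bar u_3(\not l+\not k)u_1$, with $l\to-x_2k+x_3p_1+x_4q$. Thus

$$T=2\sum_{\alpha,\beta}\lambda_{\phi\alpha\beta}\,\kappa_\alpha\kappa_\beta^*\,\big\langle x_4(x_1+x_3)\big\rangle_T,\tag{21}$$

where $\alpha$ and $\beta$ are both neutral or both charged.

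**Class $G$.** This amplitude is known [11,12], but we need its phase relative to the others. Put $Q=p_1-p_3$ and $j^\mu=\bar u_3\gamma^\mu u_1$, so that $j\cdot e=j\cdot Q=0$. The two loop orientations give

$$XG=\frac{g_s^2}{t}\int_l{\rm Tr}\big[(yR+y^*L)\,S(l+Q)\not j\,S(l)\not e\,S(l-k)\big].$$

The numerator of the trace is

$$2m(y+y^*)\,[4(j\cdot l)(e\cdot l)-X]+\tfrac m2(y-y^*)\,{\rm Tr}[\gamma_5\not j\not e\not k\not Q].$$

The Fierz identity $R\not j=2u_1\bar u_3$ shows that the last trace is $4X$. With $l\to x_2k-x_3Q$, we find

$$G=\frac{4mg_s^2}{t}\int d^2x\,\frac{y^*-2(y+y^*)x_2x_3}{m^2-x_1x_3t-x_2x_3M^2}.\tag{22}$$

Eqs. (20) and (22) can be checked against each other. For $\mu_n\to\infty$, the exchange of $\phi_n$ becomes a four-quark operator. After a Fierz transformation, its color-octet vector part equals gluon exchange with $g_s^2/t\to-|\kappa_n|^2/2\mu_n^2$. Its axial part does not contribute, by charge conjugation. In the same limit, the $x_0$ integral in (20) gives $1/(\mu_n^2\Delta_B|_{x_0=0})$, and the two numerators add to $2(y+y^*)x_2x_3-y^*$. This reproduces (22) with exactly that replacement, for arbitrary complex $y$.

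**The cross section.** Reversing the quark line gives the other gluon helicity. Its amplitude is $-(g_s/16\pi^2)X'\bar F(u,s)$, where $X'=(e\cdot p_1)\bar u_3\not ku_1$ in the gauge $e\cdot p_3=0$. The bar conjugates the couplings but not the loop integrals. The left-handed amplitudes follow from $G$ by parity.

Since $|X|^2=-tu^2/2$ and $|X'|^2=-ts^2/2$, the complete leading-order result is

$$
\boxed{\frac{d\hat\sigma}{dt}=\frac{\alpha_s\,(-t)}{192\,(16\pi^2)^2s^2}\Big\{u^2\big(|F(s,u)|^2+|\bar G|^2\big)+s^2\big(|\bar F(u,s)|^2+|G|^2\big)\Big\}.}\tag{23}
$$

We denote by $\sigma_V$ and $\sigma_G$ the cross sections obtained by keeping only $V$ or only $G$. Thus $\sigma_V$ corresponds to the diagrams of [7] and $\sigma_G$ to those of [12]. All comparisons below refer to these diagrams as evaluated here.

In the TC2 model,

$$V(x)=2my\,\frac{\kappa^2\mathcal H(x)}{m^2-x},\qquad G=\frac{4mg_s^2y^*}{t}\,I_\phi(-t),\qquad\mathcal H=\mathcal J+\mathcal K,$$

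where $I_\phi$ is defined by (22). Their relative size is controlled by $r=\kappa^2/g_s^2$.

**The hadronic spectrum.** Let the masses lie in the TC2 range, with $M<2m$. Suppose that $p_T\le30$ GeV, or that $p_T\le60$ GeV and $M_{h_t}=M_{\Pi_t}$. Then, for any scalar potential and any parton distributions, the rapidity-integrated spectra satisfy

$$\frac{d\sigma}{dp_T}\ge\frac{6\,C_\phi}{r^2}\,\frac{d\sigma_V}{dp_T},\qquad C_\Pi=1,\quad C_h=\frac49 .\tag{24}$$

For $\alpha_s=0.1$, the guaranteed enhancement factors are:

| $\varepsilon$ | $r$ | $c\Pi_t^0$ | $ch_t^0$ |
|---|---|---|---|
| 0.03 | 0.372 | 43 | 19 |
| 0.06 | 0.733 | 11 | 4.9 |
| 0.10 | 1.196 | 4.1 | 1.8 |

To derive (24), we again fix $s$ and $p_T$. We set $m=1$, so that $M^2\ge1.32$, and keep only the left-handed terms of (23). Jensen's inequality applied to (22) gives

$$I_\Pi(\tau)\ge\frac{1/2}{1+(\tau-M^2)/12},\qquad I_h(\tau)\ge\frac{1/3}{1+(11\tau-7M^2)/120}.$$

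The squares of these bounds are convex in $\tau$. The mean of $\tau_{1,2}$ with weights $1/\tau_{1,2}$ is

$$\frac{2sp_T^2}{D}\le p_T\Big(p_T+\sqrt{p_T^2+M^2}\Big)<\frac{7M^2}{11}.$$

Up to a common factor, the left-handed rate $N_L$ and the $tcg$ rate $N_V$ therefore obey

$$N_L\ge4g_s^4s^2\sum_i\frac{I_\phi(\tau_i)^2}{\tau_i}\ge C_\phi g_s^4\frac{sD}{p_T^2},\qquad N_V\le\kappa^4D\Big[\mathcal H_0^2+\frac{|s\mathcal H(s)|^2}{(s-1)^2}\Big].$$

Here $\mathcal H_0=\sup_{u<0}|\mathcal H(u)|$. By (9), it is below $0.51$ in general and below $0.336$ for equal masses. We obtain

$$\frac{C_\phi N_V}{r^2N_L}\le0.011+Z^2,\qquad Z=\frac{p_T\,|s\mathcal H(s)|}{\sqrt s\,(s-1)} .\tag{25}$$

For $s=4\sin^2\vartheta\le4$, the functions with a top quark in the loop are positive and increasing. They are bounded by their values at $\mu=m$:

$$sJ\le\frac{2\vartheta^2}{s}-\frac12,\qquad 0.16\,s\le sK\le2\vartheta^2-2+2\vartheta\cot\vartheta .$$

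For $s\ge4$ we use (7) and $|\mathcal K|<2$. Adding $2|sJ_+|\le\pi/2$ from (8) gives the following upper bounds on $|s\mathcal H|$:

| | $s\le2$ | $2\le s\le3$ | $3\le s\le4$ | $s\ge4$ |
|---|---|---|---|---|
| general masses | 2.3 | 3.0 | 5.4 | $5.6+2s$ |
| $M_{h_t}=M_{\Pi_t}$ | 1.81 | 2.04 | 3.04 | 5.6 |

Kinematics requires $p_T\le D/(2\sqrt s)$, which implies $p_T/[\sqrt s(s-1)]<0.171$. We use this in the first column, and also in the second column for equal masses. In the other entries we use the assumed limit on $p_T$ and the lower end of the interval in $s$.

In every case $Z<0.394$. The right side of (25) is then less than $1/6$, which proves (24).

Only flavor-conserving events were counted in $N_L$. A charm tag therefore does not by itself identify a FC production process.

**The size of the FC effect.** The FC couplings contribute $\sigma-\sigma_G$, which contains an interference term linear in $\kappa^2$.

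As an example, take $c\Pi_t^0$ with $M_{h_t}=M_{\Pi_t}=200$ GeV, $\varepsilon=0.1$, $\alpha_s=0.1$, $s=2M^2$ and $t=u$. For a CP-conserving potential, the two terms of (21) with $\lambda_{\Pi\Pi h}$ cancel at equal masses, so $T=0$. With $m=1$,

$$\frac{F}{2y}=\frac{2g_s^2I_\Pi}{-t}+\kappa^2\Big[\frac{\mathcal H(u)}{1-u}+\mathcal B(s,u)\Big],\qquad\mathcal B=2\langle x_3\rangle_s+2\langle x_1+x_2\rangle_u .$$

Here $\Delta_B>0$. With $\bar A=(M^2+4)/5$, Jensen's inequality gives

$$\langle x_3\rangle_v\ge\frac{1/24}{[\bar A-(v+2t+2M^2)/30]^2},\qquad\langle x_1+x_2\rangle_v\ge\frac{1/12}{[\bar A-(v+t+M^2)/20]^2}.$$

Hence $\mathcal B(s,u)>0.243$ and $\mathcal B(u,s)>0.282$, while the gluon term exceeds $2.01$. Eq. (8), Jensen's inequality for $J$ and the upper bounds above give

$$0.163<\frac{\mathcal H(u)}{1-u}<0.173,\qquad-0.084<{\rm Re}\,\frac{\mathcal H(s)}{1-s}<0,\qquad{\rm Im}\,\frac{\mathcal H(s)}{1-s}=-0.362 .$$

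In units of $4|y|^2s^2$, the braces in (23) are below $0.317$ for $\sigma_V$, above $8.58$ for $\sigma_G$, and above $1.75$ for $\sigma-\sigma_G$. At this point the full rate is more than 32 times the $tcg$ result, and its FC part alone is more than 5.5 times that result.

**High energies.** Let $s\to\infty$ at fixed angle and fixed couplings, and put $\Lambda=\ln(s/m^2)$. Double logarithms arise at the corners of the Feynman-parameter simplex. Near $x_3=1$, for example, the $x_1$ integral of $\Delta_B^{-2}$ leaves

$$\frac1{-t}\int\frac{dx_0\,dx_2}{m^2-x_0x_2v}\simeq\frac{\Lambda^2}{2vt}.$$

Each corner contributes this amount times the value of the numerator there. The edges give at most single logarithms.

The numerator of (21) vanishes at all corners. The two numerators of (20) equal $-y^*$ at one and two corners, respectively, and vanish at the others. In $V$ only $K$ contains a double logarithm, and it cancels in $K_h-K_\Pi$. The integral in (22) tends to $-y^*\Lambda^2/2t$. For both $\Pi_t^0$ and $h_t^0$, therefore,

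$$F=-2my^*\Lambda^2\Big[\frac{g_s^2}{t^2}+\kappa^2\Big(\frac1{st}+\frac2{ut}\Big)\Big]+O(\Lambda/s^2).\tag{26}$$

The $\kappa^2$ term comes entirely from the boxes and does not depend on the scalar masses or potential. At $90^\circ$, Eq. (23) gives

$$\frac{d\hat\sigma}{d\hat\sigma_G}\to1+\frac{3r}{10}+\frac{9r^2}{40},\qquad\frac{d\hat\sigma_V}{d\hat\sigma_G}\to0 .\tag{27}$$

For $\varepsilon=0.1$ the first limit is $1.68$. The approach to it is only logarithmic.

## III. Conclusions

We have derived the one-loop amplitudes for producing a charged or neutral scalar with a charm quark, for an arbitrary scalar sector with the couplings (1). The charged channel is given by (12)–(14) and the neutral channels by (19)–(23).

For $c\Pi_t^-$, the Yukawa loops change the $p_T$ spectrum by between $-25\%$ and $+11\%$ at fixed $\Gamma(\Pi_t^+\to c\bar b)$. For the G2HDM couplings of [5], the range is $-2.5\%$ to $+1\%$. These ranges do not include the terms with scalar self-couplings, which are given exactly in (12).

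For $c\Pi_t^0(h_t^0)$, the $tcg$ vertex alone describes neither the rate nor its FC part. Under the conditions of (24), the $c\Pi_t^0$ spectrum exceeds the $tcg$ result by a factor of at least 4 to 43, depending on $\varepsilon$. At high energy the $tcg$ contribution becomes negligible, while the FC boxes remain a finite fraction of the cross section.

We have not carried out a numerical convolution with parton distributions, and QCD corrections are not included. Both are needed for absolute LHC predictions.

## References

[1] C. T. Hill, Phys. Lett. B 345, 483 (1995).

[2] H.-J. He and C.-P. Yuan, Phys. Rev. Lett. 83, 28 (1999); G. Burdman, Phys. Rev. Lett. 83, 2888 (1999).

[3] R. S. Chivukula et al., arXiv:1108.4000; arXiv:1207.0450.

[4] D. K. Ghosh, W.-S. Hou and T. Modak, Phys. Rev. Lett. 125, 221801 (2020).

[5] W.-S. Hou and M. Krab, arXiv:2405.19190.

[6] CMS Collaboration, arXiv:2512.24471.

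[7] W. Xu, X. Wang and Z.-J. Xiao, hep-ph/0701242.

[8] C. Balázs, H.-J. He and C.-P. Yuan, hep-ph/9812263; R. V. Harlander, arXiv:1512.04901.

[9] J. Campbell, R. K. Ellis, F. Maltoni and S. Willenbrock, hep-ph/0204093.

[10] L. G. Jin, C. S. Li, R. J. Oakes and S. H. Zhu, hep-ph/9907482; M. Beccaria et al., arXiv:0908.1332.

[11] R. K. Ellis, I. Hinchliffe, M. Soldate and J. J. van der Bij, Nucl. Phys. B 297, 221 (1988); U. Baur and E. W. N. Glover, Nucl. Phys. B 339, 38 (1990).

[12] S.-H. Zhu, C.-X. Yue, W. Liu and L. Ding, arXiv:0809.0975.

[13] S. Mrenna and C.-P. Yuan, hep-ph/9507235.

[14] S. Dawson and P. Jaiswal, arXiv:1002.2672; O. Brein, arXiv:1003.4438; M. Beccaria et al., arXiv:1005.0759.

[15] G. Passarino and M. Veltman, Nucl. Phys. B 160, 151 (1979).

[16] Z. Xu, D.-H. Zhang and L. Chang, Nucl. Phys. B 291, 392 (1987).
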